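\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\E{\mathbb E}\def\P{\mathbb P}\def\U{\mathbb U}\def\D{\mathbb D}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\Bc{\mathcal B}\def\Ec{\mathcal E}\def\Jc{\mathcal J}\def\Pc{\mathcal P}\def\Oc{\mathcal O}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On the maximum of random orthogonal polynomials\\ on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_n^*$ be the reversed orthogonal polynomials attached to independent, rotation invariant Verblunsky coefficients $\alpha_j$, with no assumption on their sizes. We prove that
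$$\max_{z\in\U}\Re\log\Phi_n^*(z)\ \sim\ \max_{z\in\U}\Re\sum_{j<n}\alpha_jz^{j+1}$$
when the right-hand side is large compared with $1+V_n$, where $V_n=-\sum_{j<n}\log(1-|\alpha_j|^2)$. The same holds for the imaginary part. The Circular Beta Ensemble lies at the boundary of this regime. In every regime, we determine the expected maximum of $|\log\Phi_n^*|$ up to absolute constants. We deduce a nonlinear Marcus--Pisier theorem, and we show that Steklov's conjecture, which is false in general, holds almost surely in each of these ensembles. The main tool is a generic chaining bound for products of random matrices.
\end{abstract}

\hrule
\tableofcontents
\medskip
\hrule

\section{Introduction}

A sequence $(\alpha_j)_{j\ge0}$ in the open unit disc $\D$ encodes a probability measure $\mu$ on the unit circle $\U$. The monic orthogonal polynomials $\Phi_n$ of $\mu$ and their reversals $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ satisfy $\Phi_0=1$ and
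$$\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad \Phi_{n+1}^*(z)=\Phi_n^*(z)-\alpha_nz\Phi_n(z).$$
We refer to Simon \cite{Sim} for this theory. Throughout the paper, \emph{the $\alpha_j$ are independent and the law of each one is invariant under rotations}. Since $\Phi_n^*$ has no zero in $\overline\D$, it has a logarithm there which vanishes at the origin. We set
$$L_n(\theta):=\log\Phi_n^*(e^{i\theta}),\qquad V_n:=\sum_{j<n}\log\frac1{1-|\alpha_j|^2}.$$
The orthonormal polynomials are $\varphi_n=e^{V_n/2}\Phi_n$. Our subject is the largest value of the field $L_n$.

\paragraph{Extremal statistics:}
When $|\alpha_j|^2$ has the Beta law of parameters $(1,\beta(j+1)/2)$, one recovers the Circular Beta Ensemble (C$\beta$E) of Killip and Nenciu \cite{KN}. The maximum of its characteristic polynomial is the subject of a conjecture of Fyodorov, Hiary and Keating \cite{FHK}. For $\beta=2$, the first two orders were obtained in \cite{ABB} and \cite{PZ1}. Chhaibi, Madaule and Najnudel \cite{CMN} then proved, for all $\beta>0$ and $\sigma\in\{1,i,-i\}$, that
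$$\max_\theta\Re(\sigma L_n(\theta))-\sqrt{\frac2\beta}\Big(\log n-\frac34\log\log n\Big)$$
is tight. Convergence in law for the characteristic polynomial is due to Paquette and Zeitouni \cite{PZ2}. The limit has recently been identified, up to a shift, by Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ}.

The authors of \cite{CMN} raise the question of other independent, rotation invariant coefficients, and expect their approach to extend to those with the same critical decay. That approach samples the circle at about $n$ points and organizes them into an approximate tree. For general moduli $|\alpha_j|$ there is no regular tree, and the degree $n$ says little about the number of relevant points.

\paragraph{Random Fourier series point of view:}
To first order in the coefficients, $-L_n$ is the series
$$F_n(\theta):=\sum_{j<n}\alpha_je^{i(j+1)\theta},\qquad\text{and we set}\qquad M_n:=\max_\theta\Re F_n(\theta).$$
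This is why $\Phi_n^*$ is regarded as a nonlinear Fourier series \cite{TT}. The linear problem goes back to Paley and Zygmund and to Salem and Zygmund (see \cite{Kah}). It was settled by Marcus and Pisier \cite{MP}, following Dudley and Fernique: a metric entropy integral gives the order of $\E M_n$ and decides uniform convergence.

The nonlinear field is not a small perturbation of the linear one. Its $j$-th term carries the additional phase $e^{-2i\Im L_j(\theta)}$. This phase fluctuates without bound when $V_n\to\infty$. Even when $V_n$ stays bounded, it cannot be neglected at the exceptional points where the field is large.

\paragraph{Steklov's problem:}
Steklov conjectured in 1921 that orthonormal polynomials remain bounded when the weight is bounded below. Rakhmanov \cite{Rak} disproved this, and the sharp growth rate was found by Aptekarev, Denisov and Tulyakov \cite{ADT}. Rush \cite{Rush} asked what happens for random coefficients, and his paper is the closest earlier work to ours. For $|\alpha_j|\le a_j$, he proved that $\sup_n\|\Phi_n^*\|_\infty<\infty$ almost surely under the Salem--Zygmund condition
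$$\sum_{n\ge2}\frac{(\sum_{j\ge n}a_j^2)^{1/2}}{n\sqrt{\log n}}<\infty.$$
He also showed that this is optimal among conditions of the same form. It is not a necessary condition.

\paragraph{Our result:}
The main theorem compares the two maxima with constant one, uniformly over all laws.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that for all $n\ge1$ and all $\sigma\in\U$ with $\Re\sigma\ge0$,
$$\E\Big|\max_\theta\Re(\sigma L_n(\theta))-M_n\Big|+\E\Big|\max_\theta|L_n(\theta)|-M_n\Big|\ \le\ \varepsilon\,\E M_n+C_\varepsilon(1+\E V_n).$$
\end{thm}

This gives an asymptotic equivalent when
\begin{equation}\label{eq:regime}
1+\E V_n=o(\E M_n).
\end{equation}
For deterministic moduli with $|\alpha_j|=o(j^{-1/2})$, condition \eqref{eq:regime} holds as soon as $\E M_n\to\infty$, however irregular the moduli are (see Section \ref{sec:app}). For the C$\beta$E, both $\E V_n$ and $\E M_n$ are of order $\log n$.

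The term $V_n$ cannot be removed. The identity $\int_0^{2\pi}|\Phi_n^*(e^{i\theta})|^{-2}\frac{d\theta}{2\pi}=e^{V_n}$ forces $\max|L_n|\ge V_n/2$. Together with Theorem \ref{thm:main} for $\varepsilon=1/2$, this gives the order of magnitude in all regimes.

\begin{corollary}\label{cor:order}
There is an absolute constant $C$ such that
$$C^{-1}(1+\E M_n+\E V_n)\le1+\E\max_\theta|L_n(\theta)|\le C(1+\E M_n+\E V_n).$$
\end{corollary}

Now let $\eta$ be uniform on $\U$ and independent of the $\alpha_j$. The polynomial $X_{n+1}(z)=\Phi_n^*(z)-\eta z\Phi_n(z)$ has its $n+1$ zeros on $\U$. In the C$\beta$E case it is the characteristic polynomial.

\begin{corollary}\label{cor:char}
Let $\mathcal N(A)$ be the number of zeros of $X_{n+1}$ in an arc $A$ of length $|A|$. Under \eqref{eq:regime}, the two quantities
$$\max_{\U}\log|X_{n+1}|\qquad\text{and}\qquad\frac\pi2\,\sup_A\Big|\mathcal N(A)-\frac{(n+1)|A|}{2\pi}\Big|$$
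are equal to $M_n+o(\E M_n)$ in probability.
\end{corollary}

Our second theorem characterizes boundedness. When $\sum|\alpha_j|^2<\infty$, let $\mathfrak N(r)$ be the least number of balls of radius $r$ which cover $\R/2\pi\Z$ for the pseudo-metric
\begin{equation}\label{eq:metric}
d(\theta,\theta')^2=\sum_j|\alpha_j|^2\,\big|e^{i(j+1)\theta}-e^{i(j+1)\theta'}\big|^2.
\end{equation}

\begin{thm}\label{thm:steklov}
Write $d\mu=w\,\frac{d\theta}{2\pi}+d\mu_s$ with $\mu_s$ singular. The following events coincide almost surely:
\begin{enumerate}
\item[(i)] $\sum|\alpha_j|^2<\infty$ and $\int_0^\infty\sqrt{\log\mathfrak N(r)}\,dr<\infty$;
\item[(ii)] $F_n$ converges uniformly;
\item[(iii)] $L_n$ converges uniformly;
\item[(iv)] $\mu_s=0$, and $w$ has a continuous, strictly positive version;
\item[(v)] $\sup_n\|\varphi_n\|_\infty<\infty$;
\item[(vi)] $\operatorname{ess\,inf}w>0$.
\end{enumerate}
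\end{thm}

The equivalence of (i) and (ii) is the theorem of Marcus and Pisier. The implication (vi)$\Rightarrow$(v) is Steklov's conjecture on the circle.

Both theorems rest on Theorem \ref{thm:chain}, which is not specific to orthogonal polynomials. For independent, centered, bounded matrices $X_j(t)$ of fixed size, depending on a parameter $t$ in an arbitrary set, it gives
$$\E\sup_t\log_+\Big\|\prod_j(\Id+X_j(t))\Big\|\ \ll\ 1+v+\gamma_2.$$
Here $v$ is the sum of the squared bounds on the $X_j$, and $\gamma_2$ is Talagrand's functional of the parameter set. The dependence on $\gamma_2$ is linear, as it is for sums.

\subsection*{Structure of the paper}
Section \ref{sec:opuc} describes the Szeg\H o cocycle and gives two elementary lemmas. Section \ref{sec:chain} proves the chaining bound. In Section \ref{sec:aux}, we cut the indices into blocks on which the cocycle is linear, up to an error whose sum is small at all points simultaneously. The upper and lower bounds in Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:steklov} contains the proof of Theorem \ref{thm:steklov}. The classical results that we use are stated in Section \ref{sec:app}.

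\subsection*{Additional remarks}
Theorem \ref{thm:main} is a first order statement. When $V_n$ and $M_n$ are comparable, it only gives orders of magnitude, so it does not improve on \cite{CMN,PZ2,LNPZ} for the C$\beta$E itself. When $V_n$ is much larger than $M_n$, we determine the order of $\max|L_n|$ but not that of $\max\Re L_n$.

Several ideas are borrowed. We control a product by counting the intervals of a greedy partition, as Cass, Litterer and Lyons \cite{CLL} do for a single Gaussian rough path. The chaining scheme is Talagrand's \cite{Tal}. Lemma \ref{lem:weights} is a form of the concavity of the entropy integral in the spectral measure, which is due to Fernique and underlies the cotype 2 property in \cite{MP}. Lemma \ref{lem:herman} is an averaging argument in the spirit of Herman \cite{Her}.

\subsection*{Notations}
We write $f\ll g$ for $f=\Oc(g)$. Constants are absolute unless a subscript indicates otherwise, and may change from line to line. Matrix norms are operator norms, $\Log$ is the principal logarithm, and $\avg$ is an average for the uniform measure. An interval $[x,y)$ is a set of consecutive integers, and its \emph{initial subintervals} are the $[x,y')$ with $y'\le y$. In matrix products, larger indices stand on the left.

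\section{OPUC and preliminary analysis}\label{sec:opuc}

\subsection{Setting}
All statements follow from their versions conditioned on the moduli. We therefore assume that $\alpha_j=a_je^{i\Theta_j}$, with deterministic $a_j\in[0,1)$ and independent uniform $\Theta_j$. We fix $n$ and put
$$V:=V_n,\qquad v:=\sum_{j<n}a_j^2\le V,\qquad S:=\E M_n.$$
We may assume $v>0$. For $I\subset[0,n)$, let
$$w_j(\theta):=-\alpha_je^{i(j+1)\theta},\qquad\xi_I(\theta):=\sum_{j\in I}w_j(\theta).$$
The field $\xi_{[0,n)}=-F_n$ has the same law as $F_n$. We shall often use that, for all $C,\varepsilon>0$,
\begin{equation}\label{eq:young}
C\sqrt{v(1+S+V)}\le\varepsilon S+\Oc_{C,\varepsilon}(1+V).
\end{equation}

For $\zeta\in\U$, define $\ell_I(\theta,\zeta)$ on intervals by $\ell_{[x,x)}=0$ and
\begin{equation}\label{eq:ell}
\ell_{[x,j+1)}=\ell_{[x,j)}+\Log\big(1+\zeta\,w_j(\theta)\,e^{-2i\Im\ell_{[x,j)}}\big).
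\end{equation}
On the circle we have $z\Phi_j/\Phi_j^*=e^{i(j+1)\theta-2i\Im L_j(\theta)}$. The Szeg\H o recursion thus gives $L_n(\theta)=\ell_{[0,n)}(\theta,1)$, as in \cite[Section 2.1]{CMN}. If the interval $J$ immediately follows $I$, then
\begin{equation}\label{eq:cocycle}
\ell_{I\cup J}(\theta,\zeta)=\ell_I(\theta,\zeta)+\ell_J\big(\theta,\zeta e^{-2i\Im\ell_I(\theta,\zeta)}\big).
\end{equation}
We also introduce a coupling constant $\delta\in\C$ and set
$$P_I(\theta;\delta):=\prod_{j\in I}\big(\Id+\delta\,\mathsf M(w_j(\theta))\big),\qquad\mathsf M(w):=\begin{pmatrix}0&\bar w\\w&0\end{pmatrix}.$$
By induction on the length of $I$,
\begin{equation}\label{eq:matrix}
P_I(\theta;1)\binom\zeta1=\binom{\zeta\,e^{\overline{\ell_I(\theta,\zeta)}}}{e^{\ell_I(\theta,\zeta)}}.
\end{equation}

\subsection{Calm intervals}
Given matrices $X_j$, we call an interval $J$ \emph{calm} if
$$\Big\|\prod_{j\in J'}(\Id+X_j)-\Id\Big\|\le\frac14\quad\text{for every initial subinterval $J'$ of $J$.}$$
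For $X_j=\delta\,\mathsf M(w_j(\theta))$, let $N_I(\theta;\delta)$ be the least number of calm intervals which partition $I$. It is finite if $|\delta|a_j\le1/4$ on $I$. We also set
$$G_I(\theta,R):=\max_{|\delta|\le R}\ \max_{I'}\ \log_+\|P_{I'}(\theta;\delta)\|,$$
where $I'$ runs over the initial subintervals of $I$.

\begin{lemma}\label{lem:calm}
For every interval $I$ and all $\theta,\zeta$, the following hold.
\begin{enumerate}
\item[(a)] $|\ell_I(\theta,\zeta)|\le N_I(\theta;1)$.
\item[(b)] $G_I(\theta,R)\le\avg_{|\delta|=2R}N_I(\theta;\delta)$.
\item[(c)] If $G_I(\theta,R)\le K$ and $R\ge5e^K$, then $|\xi_I(\theta)|\ll_KR^{-1}$ and $|\ell_I(\theta,\zeta)-\zeta\xi_I(\theta)|\ll_KR^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be calm for $\delta=1$. By \eqref{eq:matrix}, $|e^{\ell_{J'}}-1|\le\sqrt2/4$ for its initial subintervals. Each step of \eqref{eq:ell} has imaginary part in $(-\pi/2,\pi/2)$. By induction, $\ell_J$ is the principal logarithm of $e^{\ell_J}$, and so $|\ell_J|\le1$. Point (a) now follows from \eqref{eq:cocycle}.

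The function $\delta\mapsto\max_{I'}\log_+\|P_{I'}(\theta;\delta)\|$ is nonnegative and subharmonic. It is at most $N_I(\theta;\delta)\log(5/4)$. The Poisson kernel of the disc of radius $2R$ is at most $3$ on the disc of radius $R$. As $3\log(5/4)<1$, we get (b).

For (c), write $P_{I'}(\theta;\delta)=\Id+\delta\,\mathsf M(\xi_{I'}(\theta))+\cdots$. By Cauchy's estimates, the coefficient of $\delta^k$ has norm at most $e^KR^{-k}$. This bounds $\xi_I$ and shows that $I$ is calm for $\delta=1$. It also gives $e^{\ell_I}=1+\zeta\xi_I+\Oc_K(R^{-2})$. It remains to take the principal logarithm.
\end{proof}

\subsection{Averaging over phases}
For an interval $I$, put $\Lambda_I(\theta):=\avg_{\zeta\in\U}\ell_I(\theta,\zeta)$.

\begin{lemma}\label{lem:herman}
For any deterministic partition of $[0,n)$ into intervals $g$, and any $\sigma\in\U$,
$$\E\max_\theta\Re(\sigma L_n(\theta))\ \ge\ \E\max_\theta\sum_g\Re(\sigma\Lambda_g(\theta)).$$
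\end{lemma}

\begin{proof}
Let $\theta_*$ be a measurable maximizer of the sum on the right. For each $g$, multiply all the $\alpha_j$ with $j\in g$ by a common phase $u_g$. The $u_g$ are taken uniform, independent, and independent of the $\alpha_j$. The resulting field $\widetilde L_n$ has the law of $L_n$.

This operation replaces $\ell_g(\theta,\zeta)$ by $\ell_g(\theta,\zeta u_g)$. In \eqref{eq:cocycle}, the phase entering $g$ depends only on the $\alpha_j$ and on the earlier $u_{g'}$. Hence $\E[\widetilde L_n(\theta_*)\mid(\alpha_j)]=\sum_g\Lambda_g(\theta_*)$, which proves the lemma.
\end{proof}

\section{Chaining for products of random matrices}\label{sec:chain}

In this section, constants may depend on an integer $q\ge1$. Let $T$ be a set. For $0\le j<n$, let $(X_j(t))_{t\in T}$ be a family of centered random $q\times q$ complex matrices, these families being independent for different $j$. We assume that
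$$\|X_j(t)\|\le a_j\le\tfrac1{10},\qquad\|X_j(t)-X_j(s)\|\le d_j(s,t),$$
for deterministic numbers $a_j$ and deterministic pseudo-metrics $d_j$. We put $v=\sum a_j^2$, $d^2=\sum d_j^2$ and $P_J(t)=\prod_{j\in J}(\Id+X_j(t))$. Recall that
$$\gamma_2(T,d)=\inf\ \sup_{t\in T}\sum_{m\ge0}2^{m/2}d(t,T_m),$$
where the infimum is over subsets $T_m\subset T$ with $|T_0|=1$ and $|T_m|\le2^{2^m}$.

\begin{thm}\label{thm:chain}
Let $\Pc$ be a deterministic partition of $[0,n)$ into $N_0$ intervals. Let $N(t)$ be the least size of a refinement of $\Pc$ into intervals which are calm for $(X_j(t))_j$. For every $x\ge0$, outside an event of probability at most $e^{-x}$,
$$\sup_{t\in T}N(t)\ \ll\ N_0+v+\gamma_2(T,d)+\sqrt{vx}.$$
\end{thm}

We shall approximate $t$ by a chain of points, and cut time whenever the product leaves a neighborhood of $\Id$ at some point of the chain. Each cut is paid for by differences along the links of the chain. The total payment available turns out to be $\Oc(v+\gamma_2)$, plus a small multiple of the number of cuts.

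\subsection{One link}
Fix $s,s'\in T$ and $\eta\in(0,1/10]$, and write $D_J:=P_J(s')-P_J(s)$. We cut $[0,n)$ into \emph{cells}, from left to right. The cell which starts at $\tau$ is $[\tau,y)$, where $y>\tau$ is the first integer such that
\begin{equation}\label{eq:cell}
\|D_{[\tau,y)}\|>\eta,\quad\text{or}\quad\|P_{[\tau,y)}(s)-\Id\|>\tfrac35,\quad\text{or}\quad y=n.
\end{equation}
Let $K$ be the number of cells, and let $W$ be the sum of $\|D_c\|$ over all cells $c$.

\begin{lemma}\label{lem:link}
There is a constant $C_1$ such that for all $\lambda,u>0$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:link}
\lambda W\le C_1\big(K+\lambda^2(\eta^2v+d(s,s')^2)+u\big).
\end{equation}
\end{lemma}

\begin{proof}
If $j$ belongs to the cell starting at $\tau$, then
$$D_{[\tau,j+1)}-D_{[\tau,j)}=X_j(s)D_{[\tau,j)}+(X_j(s')-X_j(s))P_{[\tau,j)}(s').$$
Given the past, this increment is centered. By \eqref{eq:cell}, its norm is at most $b_j:=a_j\eta+2d_j(s,s')$.

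Consider the $4q^2$ real linear forms given by plus or minus the real or imaginary part of a matrix entry. On any matrix $D$, each form is at most $\|D\|$, and one of them is at least $\|D\|/(2q)$. Attach to each index $\tau$ an independent uniform choice $f_\tau$ among these forms. Hoeffding's lemma, applied one index at a time, gives
$$\E\exp\Big(\lambda\sum_{\text{cells }[\tau,y)}f_\tau(D_{[\tau,y)})\Big)\le\exp\Big(\frac{\lambda^2}2\sum_jb_j^2\Big).$$
The cells do not depend on the forms. Averaging over the forms first, we see that the left-hand side is at least $\E[(4q^2)^{-K}e^{\lambda W/(2q)}]$. We conclude by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $\Jc$ be any partition of $[0,n)$ into $N$ intervals, possibly random. Suppose that $P_{J'}(s)$ and $P_{J'}(s')$ are within $3/5$ of $\Id$ for every subinterval $J'$ of every $J\in\Jc$. Then
$$K\le W/\eta+N\qquad\text{and}\qquad\sum_{J\in\Jc}\|D_J\|\ll\eta N+W.$$
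\end{lemma}

\begin{proof}
At most $W/\eta$ cells satisfy the first condition in \eqref{eq:cell}. A cell which satisfies the second one is not contained in an interval of $\Jc$, so there are at most $N-1$ such cells. Adding the last cell gives the bound on $K$.

The cells cut each $J\in\Jc$ into consecutive pieces $J_1,\dots,J_p$. We have
$$D_J=\sum_{i=1}^pP_{J_{i+1}\cup\dots\cup J_p}(s')\,D_{J_i}\,P_{J_1\cup\dots\cup J_{i-1}}(s),$$
and so $\|D_J\|\ll\sum_i\|D_{J_i}\|$. For a piece $[x,y)$ of a cell $[\tau,\tau')$,
$$D_{[x,y)}=\big(D_{[\tau,y)}-P_{[x,y)}(s)D_{[\tau,x)}\big)P_{[\tau,x)}(s')^{-1}.$$
Since $x<\tau'$, the matrix $P_{[\tau,x)}(s')$ is within $7/10$ of $\Id$, so its inverse has norm at most $4$. We have $\|D_{[\tau,x)}\|\le\eta$, and this term vanishes unless the piece is $J_1$. We have $\|D_{[\tau,y)}\|\le\eta$ when $y<\tau'$, which can only happen for $J_p$. Therefore
$$\|D_J\|\ll\eta+\sum_{\text{cells $c$ with last index in }J}\|D_c\|,$$
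and we sum over $J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}
We may assume that $v>0$, that $\gamma_2:=\gamma_2(T,d)$ is finite, and that $d_j\le2a_j$. Add to $T$ a point $o$ with $X_j(o)=0$ and $d_j(o,t)=a_j$ for $t\in T$.

\paragraph{Step 1: The chain.}
Choose sets $T_m$ which achieve $\gamma_2$ up to $\sqrt v$, and put $r_k:=2^{1-k}\sqrt v$ for $k\ge0$. For $t\in T$, let $m_k$ be the least $m$ such that $d(t,T_m)\le r_k$. Pick $t_k\in T_{m_k}$ with $d(t,t_k)\le r_k$, and let $t_{-1}:=o$.

The sequence $m_k$ is nondecreasing and $d(t_{k-1},t_k)\le3r_k$. If $m_k=m\ge1$, then $r_k<d(t,T_{m-1})$. Grouping the values of $k$ according to $m_k$, we obtain
\begin{equation}\label{eq:chainsum}
\sum_kr_k2^{m_k/2}\ll\sqrt v+\gamma_2.
\end{equation}

\paragraph{Step 2: A good event.}
Let $\kappa\le1/10$ be a constant, to be chosen in Step 3. For $k,m\ge0$, set
$$\eta_k:=\kappa2^{-k},\qquad u_{k,m}:=2^{m+2}+k+m+2+x,\qquad\lambda_{k,m}:=\frac{2C_1}{\eta_k}+\frac{\sqrt{u_{k,m}}}{r_k}.$$
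Apply Lemma \ref{lem:link} with these parameters to each pair of points of $\{o\}\cup T_0\cup\dots\cup T_m$ at distance at most $3r_k$. There are at most $\exp(2^{m+2})$ such pairs. With probability at least $1-e^{-x}$, inequality \eqref{eq:link} holds for all these pairs and all $k,m$. From now on we argue deterministically on this event.

\paragraph{Step 3: Counting the cuts.}
Fix $t\in T$ and build a refinement $\Jc$ of $\Pc$ from left to right. The current interval $J$ ends as soon as it reaches the end of an interval of $\Pc$, or as soon as
\begin{equation}\label{eq:cut}
\sup_k\|P_J(t_k)-\Id\|>\tfrac1{10}.
\end{equation}
Let $N:=|\Jc|$. Since $a_j\le1/10$, all products over initial subintervals of $J$ are within $0.21$ of $\Id$, at every $t_k$. Letting $k\to\infty$, we see that $J$ is calm at $t$, so that $N(t)\le N$. A product over an arbitrary subinterval of $J$ is a quotient of two initial products. It is thus within $0.42/0.79<3/5$ of $\Id$.

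Lemma \ref{lem:pieces} therefore applies to each link $(t_{k-1},t_k)$, with $\eta=\eta_k$. Write $W_k$, $\lambda_k$, $u_k$ for the quantities attached to this link and to $m=m_k$. Since $\eta_k^2v+9r_k^2\le10r_k^2$, inequality \eqref{eq:link} gives
$$\lambda_kW_k\le C_1\big(W_k/\eta_k+N+10\lambda_k^2r_k^2+u_k\big).$$
As $\lambda_k\ge2C_1/\eta_k$, the first term on the right can be absorbed, and
$$W_k\le\eta_kN+\Oc\big(r_k^2/\eta_k+r_k\sqrt{u_k}\big).$$
At least $N-N_0$ intervals of $\Jc$ satisfy \eqref{eq:cut}. For each of them, $\sum_k\|P_J(t_k)-P_J(t_{k-1})\|>1/10$. Using Lemma \ref{lem:pieces} again, and then \eqref{eq:chainsum}, we find
$$N-N_0\ \ll\ \sum_k(\eta_kN+W_k)\ \ll\ \kappa N+\frac v\kappa+\sqrt v+\gamma_2+\sqrt{vx}.$$
The implicit constants do not depend on $\kappa$. We choose $\kappa$ small enough to absorb $\kappa N$. As $\sqrt v\le N_0+v$, the theorem follows. \qed

\section{An auxiliary linear field}\label{sec:aux}

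We return to the setting of Section \ref{sec:opuc}. Given a partition of $[0,n)$ into intervals $b$, called \emph{blocks}, define
$$e_b(\theta):=\max_{\zeta\in\U}|\ell_b(\theta,\zeta)-\zeta\xi_b(\theta)|+\min\big(|\xi_b(\theta)|,|\xi_b(\theta)|^2\big),\qquad\Ec:=\max_\theta\sum_be_b(\theta).$$
When $\Ec$ is small compared with $S$, the vector $(\xi_b(\theta))_b$ can be used in place of the nonlinear field. The goal of this section is the following.

\begin{proposition}\label{prop:lin}
For every $\varepsilon>0$, there is a deterministic partition into $N\ll_\varepsilon1+S+V$ blocks such that $\E\,\Ec\le\varepsilon S+\Oc_\varepsilon(1+V)$.
\end{proposition}

\subsection{Distributing the entropy among the indices}
For $I\subset[0,n)$, let $d_I$ be the pseudo-metric \eqref{eq:metric} with the sum restricted to $I$. Write $\gamma_2(I):=\gamma_2(\R/2\pi\Z,d_I)$ and $v(I):=\sum_{j\in I}a_j^2$.

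\begin{lemma}\label{lem:weights}
There is a nonnegative measure $\nu$ on $[0,n)$, of total mass $\Oc(S)$, such that $\gamma_2(I)\ll\sqrt{S\,\nu(I)}$ for every $I\subset[0,n)$.
\end{lemma}

\begin{proof}
Let $d=d_{[0,n)}$, and give the circle its uniform probability measure. For $k\ge0$, let $\epsilon_k$ be the least radius such that $U_k:=\{\theta:d(\theta,0)\le\epsilon_k\}$ has measure at least $2^{-2^k}$. The $\epsilon_k$ are positive and decrease to zero. Since $d$ is translation invariant, $\mathfrak N(r)>2^{2^k}$ for $r<\epsilon_k$. By \eqref{eq:MP},
$$\sum_k2^{k/2}\epsilon_k\ll S.$$
Put $\rho_k(I)^2:=\avg_{\theta\in U_k}d_I(\theta,0)^2$, which is an additive function of $I$ bounded by $\epsilon_k^2$. The measure
$$\nu(I):=\frac{S\,v(I)}v+\sum_k\frac{2^{k/2}\rho_k(I)^2}{\epsilon_k}$$
thus has total mass $\Oc(S)$.

By Markov's inequality, every $d_I$-ball of radius $2\rho_k(I)$ has measure at least $2^{-2^k-1}$. So there is a $4\rho_k(I)$-net of size at most $2^{2^{k+1}}$, which we take as $T_{k+1}$. This yields
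$$\gamma_2(I)\ll\sqrt{v(I)}+\sum_k2^{k/2}\rho_k(I).$$
The sum is $\Oc(\sqrt{S\nu(I)})$ by the Cauchy--Schwarz inequality. The same holds for $\sqrt{v(I)}$, because $v\ll S^2$ by \eqref{eq:MP}.
\end{proof}

Fix a small $\tau>0$. Each index $j$ with $a_j>\tau$ or $\nu(\{j\})>\tau$ forms a block by itself. The remaining stretches are cut greedily into intervals of $\nu$-measure at most $\tau$, which we call \emph{regular} blocks. Two consecutive blocks of the same stretch have total measure greater than $\tau$. The number of blocks therefore satisfies
\begin{equation}\label{eq:N}
N\ll1+S/\tau+v/\tau^2.
\end{equation}

\subsection{Exceptional blocks}

\begin{lemma}\label{lem:subsets}
There is an absolute constant $C_0$ with the following property. For $1\le R\le1/(20\tau)$, there is a random variable $\Xi_R\ge0$ with
$$\E\,\Xi_R\le\Oc(R^2\tau S)+\Oc_\tau(1+v),$$
such that for all $\theta$ and all sets $\Bc$ of regular blocks,
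\begin{equation}\label{eq:subsets}
\sum_{b\in\Bc}\big(G_b(\theta,R)+N_b(\theta;1)+|\xi_b(\theta)|\big)\le C_0|\Bc|+\Xi_R.
\end{equation}
\end{lemma}

\begin{proof}
Fix a nonempty set $\Bc$, and $\delta$ with $|\delta|\le2R$. We apply Theorem \ref{thm:chain} to the matrices $\delta\,\mathsf M(w_j(\theta))$. We keep only the indices in the blocks of $\Bc$, and these blocks form the partition $\Pc$. The matrices have norm at most $2R\tau\le1/10$. By Lemma \ref{lem:weights}, the functional $\gamma_2$ of this family is
$$\ll R\sqrt{S\tau|\Bc|}\le|\Bc|+R^2\tau S.$$
Hence
\begin{equation}\label{eq:Z}
\max_\theta\sum_{b\in\Bc}N_b(\theta;\delta)\ll|\Bc|+R^2\tau S+R^2v+R\sqrt v\,Z,\qquad\text{where }Z\ge0,\ \E e^{Z^2}\le2.
\end{equation}
The condition on $Z$ is preserved under averaging, by Jensen's inequality. So Lemma \ref{lem:calm}(b) gives a bound of the form \eqref{eq:Z} for $\max_\theta\sum_{\Bc}G_b(\theta,R)$.

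The same bound holds for $\max_\theta\sum_\Bc|\xi_b(\theta)|$. To see this, replace $\delta\,\mathsf M(w)$ by the nilpotent matrix $\left(\begin{smallmatrix}0&0\\w&0\end{smallmatrix}\right)$. A calm interval $J$ then satisfies $|\xi_J|\le1/4$.

We have used at most $3\cdot2^N$ variables $Z$, so their maximum has expectation $\Oc(\sqrt N)$. Finally, $R\sqrt{vN}\le\tau S+\Oc_\tau(1+v)$ by \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
For a block $\{j\}$ we have
$$e_b\le\sum_{k\ge2}\frac{a_j^k}k+a_j^2\le2\log\frac1{1-a_j^2}.$$
So the blocks which are not regular contribute at most $2V$.

Say that a regular block is \emph{$R$-exceptional} at $\theta$ if $G_b(\theta,R)>C_0+1$. Applying \eqref{eq:subsets} to the set of these blocks shows that there are at most $\Xi_R$ of them, for every $\theta$. We use the two values $R_1=\tau^{-3/5}$ and $R_2=\tau^{-2/5}$. For $\tau$ small, both lie between $5e^{C_0+1}$ and $1/(20\tau)$. There are three kinds of regular blocks.
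\begin{itemize}
\item A block which is not $R_1$-exceptional has $e_b\ll\tau^{6/5}$, by Lemma \ref{lem:calm}(c). There are at most $N$ of them.
\item A block which is $R_1$-exceptional but not $R_2$-exceptional has $e_b\ll\tau^{4/5}$, for the same reason. There are at most $\Xi_{R_1}$ of them.
\item An $R_2$-exceptional block has $e_b\le N_b(\theta;1)+2|\xi_b(\theta)|$, by Lemma \ref{lem:calm}(a). By \eqref{eq:subsets}, these blocks contribute $\Oc(\Xi_{R_2})$ in total.
\end{itemize}
Thus $\Ec\ll V+\tau^{6/5}N+\tau^{4/5}\,\Xi_{R_1}+\Xi_{R_2}$. Taking expectations,
$$\E\,\Ec\le\Oc(\tau^{1/5}S)+\Oc_\tau(1+V).$$
We choose $\tau$ small in terms of $\varepsilon$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $\varepsilon>0$, there is a random variable $H$ such that
$$H\ge\max_\theta|L_n(\theta)|,\qquad H\ge M_n,\qquad\E H\le(1+\varepsilon)S+\Oc_\varepsilon(1+V).$$
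\end{proposition}

\begin{proof}
Let $\varepsilon\le1$, take the partition of Proposition \ref{prop:lin}, and set
$$H:=\max_\theta\sum_b|\xi_b(\theta)|+\Ec.$$
Clearly $H\ge M_n$, and $H\ge\max|L_n|$ by \eqref{eq:cocycle}.

Choose $p\ge3$ such that $(1+\varepsilon)\cos(\pi/p)\ge1$, and let $\U_p$ be the set of $p$-th roots of unity. Then
$$\max_\theta\sum_b|\xi_b(\theta)|\le(1+\varepsilon)\max_{u\in\U_p^N}\ \max_\theta\Re\sum_bu_b\xi_b(\theta).$$
For each $u$, the inner maximum has the law of $M_n$. By \eqref{eq:conc}, the maximum over $u$ has expectation at most $S+\Oc(\sqrt{vN\log p})$. With \eqref{eq:young}, this gives $\E H\le(1+3\varepsilon)S+\Oc_\varepsilon(1+V)$. It remains to rename $\varepsilon$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$ and every $\sigma\in\U$ with $\Re\sigma\ge0$,
$$\E\max_\theta\Re(\sigma L_n(\theta))\ge(1-\varepsilon)S-\Oc_\varepsilon(1+V).$$
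\end{proposition}

The point where the linear field is maximal need not be a good point for $L_n$, because of the phase $e^{-2i\Im L_j}$. We first show that the block sums can be given any prescribed arguments at a suitable point. We then prescribe arguments which keep pace with this phase.

\subsection{Prescribing the block sums}

\begin{lemma}\label{lem:profile}
Let $\rho,\varepsilon'\in(0,1)$. There exist a deterministic partition into blocks, deterministic numbers $x_b\in[0,\rho]$, and a number $\Delta\le\varepsilon'S+\Oc_{\rho,\varepsilon'}(1+V)$, such that $\E\,\Ec\le\Delta$ and $\sum_bx_b\ge S-\Delta$, and such that for every deterministic $u\in\U^N$,
$$\E\min_\theta\sum_b|\xi_b(\theta)-x_bu_b|\le\Delta.$$
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:lin} with $\varepsilon=\rho\varepsilon'/12$. Then choose $h\in(0,1)$, depending only on $\rho$ and $\varepsilon'$, such that $2hN\le\varepsilon'(1+S+V)/4$. Put $r:=3\,\E\,\Ec/\rho+2hN$.

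Let $\theta_0$ maximize $\Re\xi_{[0,n)}$. By \eqref{eq:conc} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:event}
\Re\xi_{[0,n)}(\theta_0)\ge S-2\sqrt v\qquad\text{and}\qquad\Ec\le3\,\E\,\Ec.
\end{equation}
If $|\xi_b(\theta_0)|>\rho$, set $y_b:=0$; in this case $|\xi_b(\theta_0)|\le e_b(\theta_0)/\rho$. Otherwise, obtain $y_b\in h\Z[i]$ by rounding both coordinates of $\xi_b(\theta_0)$ towards zero. On the event \eqref{eq:event}, we have $\sum_b|\xi_b(\theta_0)-y_b|\le r$.

The vector $(y_b)$ takes at most $(3/h)^{2N}$ values. So there is a deterministic vector $y$, with $|y_b|\le\rho$ and $\sum_b|y_b|\ge S-2\sqrt v-r$, for which
$$Y:=\min_\theta\sum_b|\xi_b(\theta)-y_b|\qquad\text{satisfies}\qquad\P(Y\le r)\ge\tfrac12(h/3)^{2N}.$$
Changing one phase $\Theta_j$ changes $Y$ by at most $2a_j$. By \eqref{eq:conc},
$$\E Y\le r+\Oc\big(\sqrt{vN\log(3/h)}\big).$$
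We set $x_b:=|y_b|$. Rotating all the coefficients of a block by a fixed angle preserves their law. Hence $Y$ keeps the same law when $y_b$ is replaced by $x_bu_b$. Since $r\le\varepsilon'S/2+\Oc_{\rho,\varepsilon'}(1+V)$, we conclude with \eqref{eq:young}.
\end{proof}

\subsection{A solvable trajectory}
Write $\sigma=e^{-i\chi}$ and $c:=\cos\chi\ge0$. For $\zeta\in\U$, let $\lambda(s,\zeta)$ solve
\begin{equation}\label{eq:ode}
\partial_s\lambda=\zeta\,e^{2is\sin\chi}\,e^{-2i\Im\lambda},\qquad\lambda(0,\zeta)=0.
\end{equation}

\begin{lemma}\label{lem:ode}
For all $s\ge0$, we have $\Re\big(\sigma\avg_\zeta\lambda(s,\zeta)\big)\ge s-3$.
\end{lemma}

\begin{proof}
The vector $(\zeta e^{\bar\lambda},e^\lambda)$ solves the linear system with matrix $\mathsf M(e^{2is\sin\chi})$. Passing to a rotating frame makes this system autonomous, and we find $e^\lambda=A(s)+\zeta B(s)$ with
$$A(s)=e^{is\sin\chi}\Big(\cosh(cs)-i\sin\chi\,\frac{\sinh(cs)}c\Big),\qquad B(s)=e^{is\sin\chi}\,\frac{\sinh(cs)}c.$$
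Here $\sinh(cs)/c$ means $s$ when $c=0$. As $|A|^2-|B|^2=1$, we have $\lambda=\log A+\Log(1+\zeta B/A)$, where $\log A$ is continuous in $s$ and vanishes at $0$. The average over $\zeta$ is therefore $\log A(s)$.

Now $\Re\log A(s)\ge cs-\log2$ and $|\Im\log A(s)-s\sin\chi|\le\pi/2$. Since $c\ge0$,
$$\Re(\sigma\log A(s))\ge s(c^2+\sin^2\chi)-\log2-\pi/2\ge s-3.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We may assume $\varepsilon<1$. Put $K:=8/\varepsilon$ and $\rho:=e^{-2(K+1)}/(4(K+1))$. We apply Lemma \ref{lem:profile} with this $\rho$, and with an $\varepsilon'$ to be chosen in terms of $\varepsilon$.

Gather consecutive blocks into \emph{groups} $g$, in such a way that $t_g:=\sum_{b\subset g}x_b$ lies in $[K,K+1]$. The last group is allowed to have $t_g<K$. There are at most $1+K^{-1}\sum_bx_b$ groups. For $b\subset g$, let $s_b$ be the sum of the $x_{b'}$ over the blocks of $g$ which precede $b$. We choose
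$$u_b:=e^{2is_b\sin\chi},\qquad\text{and we set}\qquad\Delta_g(\theta):=\sum_{b\subset g}\big(e_b(\theta)+|\xi_b(\theta)-x_bu_b|\big).$$

Fix $\theta$, $\zeta$ and $g$. By \eqref{eq:cocycle}, crossing the block $b$ changes the current value $\ell$ of the cocycle by
$$x_b\,\zeta\,e^{2is_b\sin\chi}e^{-2i\Im\ell},$$
up to an error of modulus at most $e_b(\theta)+|\xi_b(\theta)-x_bu_b|$. This is a perturbed Euler scheme for \eqref{eq:ode}, with steps $x_b\le\rho$. The right-hand side of \eqref{eq:ode} has modulus one and is $2$-Lipschitz in $s$ and in $\lambda$. So the truncation error of one step is at most $2x_b^2$, and the discrete Gronwall lemma gives
$$|\ell_g(\theta,\zeta)-\lambda(t_g,\zeta)|\le e^{2t_g}\big(\Delta_g(\theta)+2\rho\,t_g\big).$$

If $\Delta_g(\theta)\le\rho$, the right-hand side is at most $1$. Lemma \ref{lem:ode} then gives $\Re(\sigma\Lambda_g(\theta))\ge t_g-4$. If $\Delta_g(\theta)>\rho$, we use the crude bound $|\ell_g(\theta,\zeta)|\le t_g+\Delta_g(\theta)$ instead. In both cases,
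$$\Re(\sigma\Lambda_g(\theta))\ge t_g-4-\frac{2K+3}\rho\,\Delta_g(\theta).$$
We sum over $g$, at a point $\theta$ which minimizes $\sum_b|\xi_b(\theta)-x_bu_b|$. Lemmas \ref{lem:herman} and \ref{lem:profile} yield
$$\E\max_\theta\Re(\sigma L_n(\theta))\ge\Big(1-\frac4K\Big)(S-\Delta)-4-\frac{2(2K+3)}\rho\,\Delta.$$
Since $4/K=\varepsilon/2$, a small enough $\varepsilon'$ gives the result. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:char}}
Let $H$ be given by Proposition \ref{prop:upper}. Each of the three variables $M_n$, $\max\Re(\sigma L_n)$ and $\max|L_n|$ is at most $H$. Each has expectation at least $(1-\varepsilon)S-\Oc_\varepsilon(1+V)$, by Proposition \ref{prop:lower}. So each is within $2\varepsilon S+\Oc_\varepsilon(1+V)$ of $H$ in $L^1$. Renaming $\varepsilon$ and integrating over the moduli proves Theorem \ref{thm:main}.

For the corollary, we argue as in \cite[Lemma 2.1]{CMN}. On $\U$, away from the zeros,
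$$\log X_{n+1}=L_n+\Log\big(1-\eta z\Phi_n/\Phi_n^*\big).$$
The last term has imaginary part in $[-\pi/2,\pi/2]$ and real part at most $\log2$. At a maximizer of $\Re L_n$, its real part has the law of $\log|1-\eta|$. This gives the first claim. The discrepancy of an arc is, up to sign, $1/\pi$ times the increment of $\Im\log X_{n+1}$ along it. The second claim thus follows from Theorem \ref{thm:main} with $\sigma=\pm i$. \qed

\section{Steklov's problem}\label{sec:steklov}

We prove Theorem \ref{thm:steklov}, still conditioning on the moduli. We use Facts 3 and 4 of Section \ref{sec:app}.

\paragraph{Deterministic implications:}
Suppose that (iii) holds. Then $V_n$ is bounded, since $V_n\le2\max|L_n|$. So $|\varphi_n|$ converges uniformly to a continuous positive function. By the weak convergence of $|\varphi_n|^{-2}\frac{d\theta}{2\pi}$ to $\mu$, both (iv) and (v) hold. The same weak convergence shows that (v) implies (vi), and (iv) obviously implies (vi).

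By Fact 3, it remains to prove that, almost surely, (i) implies (iii), and the failure of (i) implies the failure of (vi).

\paragraph{The entropy integral converges:}
In this case
$$s_m:=\sup_{n\ge m}\E\max_\theta|\xi_{[m,n)}(\theta)|\longrightarrow0,$$
and we may assume that $s_m>0$ for all $m$. Applying \eqref{eq:MP} and Lemma \ref{lem:weights} to the coefficients with indices in $[m,n)$, we get
$$\sqrt{v([m,n))}+\gamma_2([m,n))\ll s_m.$$
Let $R_m:=c_0/s_m$, where $c_0$ is a small absolute constant. For $|\delta|=2R_m$, Theorem \ref{thm:chain} applies with $N_0=1$ and gives $\E\max_\theta N_{[m,n)}(\theta;\delta)\ll1$. By Lemma \ref{lem:calm}(b) and monotone convergence,
$$\E\sup_{n\ge m}\max_\theta G_{[m,n)}(\theta,R_m)\ll1.$$
Fix $K>0$. With probability $1-\Oc(1/K)$, this supremum is at most $K$. For $m$ large, Lemma \ref{lem:calm}(c) and \eqref{eq:cocycle} then give
$$\sup_{n\ge m}\max_\theta|L_n(\theta)-L_m(\theta)|\ll_K1/R_m.$$
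So the left-hand side tends to zero in probability as $m\to\infty$. This implies that $L_n$ is almost surely uniformly Cauchy, which is (iii).

\paragraph{Condition (i) fails:}
If $\sum a_j^2=\infty$, then $\log w$ is not integrable by Szeg\H o's theorem, and (vi) fails. Otherwise $V_\infty:=\lim V_n$ is finite and $\E M_n\to\infty$. By Theorem \ref{thm:main}, $\max\Re L_n\to\infty$ in probability. Choose $z_n\in\D$, measurable with respect to $\alpha_0,\dots,\alpha_{n-1}$, such that
$$\log|\Phi_n^*(z_n)|\ge\max_\theta\Re L_n(\theta)-1.$$
Put $Q_j(z):=z\Phi_j(z)/\Phi_j^*(z)$, so that $|Q_j|\le1$ on $\D$. For $k\ge n$,
$$\log\Phi_k^*(z_n)-\log\Phi_n^*(z_n)=\sum_{j=n}^{k-1}\Log\big(1-\alpha_jQ_j(z_n)\big).$$
By rotation invariance, this is a martingale in $k$. Its second moment is at most $\sum_j\sum_{m\ge1}a_j^{2m}/m^2\le V_\infty$.

Let $\Phi_\infty^*$ be the limit of $\Phi_k^*$ in $\D$. We have shown that $|\Phi_\infty^*(z_n)|\to\infty$ in probability. Hence $\Phi_\infty^*$ is almost surely unbounded. But $\Phi^*_\infty=e^{-V_\infty/2}/D$, where $D$ is the outer function with $|D|^2=w$ on $\U$. Under (vi), $D$ would be bounded away from zero in $\D$. So (vi) fails almost surely. \qed

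\section{Appendix: Classical estimates}\label{sec:app}

In this section, the moduli $a_j$ are deterministic.

\paragraph{Fact 1 (bounded differences \cite{McD}).}
Let $Y$ be a function of $\Theta_0,\dots,\Theta_{n-1}$ which changes by at most $2a_j$ when only $\Theta_j$ is modified. Then, for $t\ge0$,
\begin{equation}\label{eq:conc}
\P\big(\pm(Y-\E Y)\ge t\big)\le e^{-t^2/(2v)}.
\end{equation}

\paragraph{Fact 2 (Marcus--Pisier \cite[Chapter I]{MP}).}
Let $\mathfrak N$ be the covering number for the metric \eqref{eq:metric} restricted to $j<n$. Then
\begin{equation}\label{eq:MP}
\sqrt v+\int_0^\infty\sqrt{\log\mathfrak N(r)}\,dr\ \ll\ \E\max_\theta|F_n(\theta)|\ \ll\ S.
\end{equation}
The first inequality is their lower bound. The second holds because $F_n$, $iF_n$, $-F_n$ and $-iF_n$ have the same law, and the maximum of the real part of each is nonnegative.

\paragraph{Fact 3 (Billard, Marcus--Pisier \cite{Kah,MP}).}
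If condition (i) of Theorem \ref{thm:steklov} holds, then $F_n$ converges uniformly almost surely, and $\E\|F_n-F_m\|_\infty\to0$ as $m,n\to\infty$. If it fails, then almost surely $F_n$ does not converge uniformly, and $\E\|F_n\|_\infty\to\infty$.

\paragraph{Fact 4 (Bernstein, Szeg\H o \cite[Sections 1.7, 2.3 and 2.4]{Sim}).}
The measures $|\varphi_n(e^{i\theta})|^{-2}\frac{d\theta}{2\pi}$ have mass one and converge weakly to $\mu$. The function $\log w$ is integrable if and only if $\sum a_j^2<\infty$. In that case $e^{V_n/2}\Phi_n^*\to1/D$ locally uniformly in $\D$, where $D$ is the outer function with $|D|^2=w$ on $\U$ and $D(0)>0$.

\paragraph{On condition \eqref{eq:regime}.}
Put $\beta_k^2:=\sum_{2^k\le j+1<2^{k+1}}a_j^2$, and let $\beta_{k,n}\le\beta_k$ be the same quantity restricted to $j<n$. By a theorem of Paley and Zygmund \cite[Chapter 8]{Kah}, almost sure boundedness of the series implies $\sum_k\beta_k<\infty$. The closed graph theorem turns this into the inequality $\sum_k\beta_{k,n}\ll\E M_n$.

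Suppose that $\beta_k\to0$, which is the case when $a_j=o(j^{-1/2})$. For every $\varepsilon>0$, we then have $V_n\le\varepsilon\sum_k\beta_{k,n}+C$, with $C$ depending on $\varepsilon$ and on the moduli but not on $n$. So \eqref{eq:regime} holds as soon as $\E M_n\to\infty$. This observation is not used in the proofs.

\begin{thebibliography}{LNPZ26}

\bibitem[ABB17]{ABB} L.-P. Arguin, D. Belius and P. Bourgade. Maximum of the characteristic polynomial of random unitary matrices. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem[ADT16]{ADT} A. Aptekarev, S. Denisov and D. Tulyakov. On a problem by Steklov. \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem[CLL13]{CLL} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).

\bibitem[CMN18]{CMN} R. Chhaibi, T. Madaule and J. Najnudel. On the maximum of the C$\beta$E field. \emph{Duke Math. J.} 167 (2018).

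\bibitem[FHK12]{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating. Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function. \emph{Phys. Rev. Lett.} 108 (2012).

\bibitem[Her83]{Her} M. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.} 58 (1983).

\bibitem[Kah85]{Kah} J.-P. Kahane. \emph{Some random series of functions}. Second edition, Cambridge University Press, 1985.

\bibitem[KN04]{KN} R. Killip and I. Nenciu. Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} (2004), no. 50.

\bibitem[LNPZ26]{LNPZ} G. Lambert, J. Najnudel, E. Paquette and O. Zeitouni. The mass of the critical C$\beta$E chaos. arXiv:2611.38764.

\bibitem[McD89]{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in combinatorics}, Cambridge University Press, 1989.

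\bibitem[MP81]{MP} M. B. Marcus and G. Pisier. \emph{Random Fourier series with applications to harmonic analysis}. Annals of Mathematics Studies 101, Princeton University Press, 1981.

\bibitem[PZ18]{PZ1} E. Paquette and O. Zeitouni. The maximum of the CUE field. \emph{Int. Math. Res. Not.} (2018).

\bibitem[PZ25]{PZ2} E. Paquette and O. Zeitouni. The extremal landscape for the C$\beta$E ensemble. \emph{Forum Math. Sigma} 13 (2025).

\bibitem[Rak79]{Rak} E. A. Rakhmanov. On Steklov's conjecture in the theory of orthogonal polynomials. \emph{Mat. Sb.} 108 (1979).

\bibitem[Rus17]{Rush} K. Rush. Randomized Verblunsky parameters in Steklov's problem. arXiv:1704.01681.

\bibitem[Sim05]{Sim} B. Simon. \emph{Orthogonal polynomials on the unit circle. Part 1}. American Mathematical Society, 2005.

\bibitem[Tal14]{Tal} M. Talagrand. \emph{Upper and lower bounds for stochastic processes}. Springer, 2014.

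\bibitem[TT12]{TT} T. Tao and C. Thiele. Nonlinear Fourier analysis. IAS/Park City lecture notes, arXiv:1201.5129.

\end{thebibliography}

\end{document}
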